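\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\boldsymbol{\vartheta}}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title{Form Factors and Operator Content of the Homogeneous Sine-Gordon
Models for All Simple Lie Algebras and All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the form factor equations of the homogeneous sine-Gordon model for
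every simple Lie algebra and every level $k\geq2$. In rank at least two,
earlier solutions concern $\mathfrak{sl}_N$ at level $2$ [Castro-Alvaredo and
Fring, \textit{Phys. Rev. D} \textbf{64} (2001), 085007], where there are no
bound states. We give a basis of all solutions by explicit finite sums. We
prove that the space of tempered solutions is isomorphic to the space of fields
of the parafermion conformal field theory, by a linear map which preserves
charges, spin and growth.
\end{abstract}

\section{Introduction}

The homogeneous sine-Gordon (HSG) models \cite{FGHM} are massive integrable
field theories in two dimensions, labelled by a simple Lie algebra $\g$ of rank
$r$ and a level $k\geq 2$. They are perturbations of Gepner's parafermion theory
$G_k/U(1)^r$ \cite{Gep}. Their $S$-matrices were proposed in \cite{MF} for
simply-laced $\g$ and in \cite{Ko} for the other types. In the bootstrap approach
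\cite{KW,Sm}, an operator of a massive theory is a solution of the form factor
equations. Since the work of Cardy and Mussardo on the Ising model \cite{CM},
the space of solutions has been expected to be isomorphic to the space of fields
of the conformal theory. Results in this direction for perturbed Virasoro
minimal models and the sine-Gordon model are found in
\cite{DN,JMMT,JMT,Kou,Sm2}. For general HSG models, both the construction of the
solutions and their counting have remained open.

The closest earlier work is due to Castro-Alvaredo, Fring and Korff
\cite{CF1,CF2,CFK}, who found determinant formulas for a class of solutions when
$\g=\mathfrak{sl}_N$ and $k=2$. The extension to higher level and a one-to-one
identification of solutions with operators are raised as problems in
\cite[Section~VII]{CF2}, and the non-simply-laced case is raised in
\cite[Section~3]{Ko}. The difficulty is that bound states and double poles
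appear. For $\g=\mathfrak{sl}_2$ the model is the scaling $\mathbb Z_k$ Ising
model, whose primary fields and certain descendants are treated in
\cite{BFK,FPP,LaP}.

In this paper we treat all $\g$, all $k\geq2$, and all sectors of charge and
semi-locality. We construct solutions as finite sums
(formulas \eqref{Ff} and \eqref{tower}) and show that they give every solution
(Theorem~\ref{thm:basis}). We then prove an isomorphism
$\mathcal H\cong\mathcal F$ between parafermion fields and tempered solutions
(Theorem~\ref{thm:iso}). It covers chiral and non-chiral fields. Under this
isomorphism, the growth of the form factors in the rapidity of a particle
corresponds to the singularity of the field against the parafermion current of
the same charge.

Several ingredients come from elsewhere. Formula \eqref{tower} is an iterated
shuffle product in the sense of Feigin and Odesskii \cite{FO}. It is modelled on
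the currents of a quantum affine algebra acting on a tensor product of level one
modules \cite{DF}, which we take at $q=\ee^{\ii\pi/k}$. Sums of this shape occur
in Lukyanov's form factors of affine Toda theory \cite{Lu}, and descendants are
described by power sums in \cite{FL}. Counting solutions by their first non-zero
form factor goes back to \cite{CM,Kou}. On the conformal side we use the
vertex operator formula of Lepowsky and Primc \cite{LP}, the filtration of
Feigin and Stoyanovsky \cite{FS}, and Georgiev's reduction to level
one~\cite{Ge}.

Section~\ref{sec:2} recalls the $S$-matrix, the form factor equations and the
parafermion fields. Section~\ref{sec:3} states the results, and
Section~\ref{sec:4} proves them. Section~\ref{sec:5} discusses their scope.
The two-particle functions are constructed in Appendix~\ref{app}.

\section{Form factor equations}\label{sec:2}

This section sets up the two spaces to be compared. The simple Lie algebra $\g$
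and the integer $k\geq2$ are fixed, and $\ii=\sqrt{-1}$.

\subsection{Notation}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, with long roots of square
length $2$. We call $i\in\{1,\dots,r\}$ a colour, and set
\begin{gather*}
\alpha_{ij}=(\alpha_i,\alpha_j),\qquad t_i=2/\alpha_{ii},\qquad k_i=t_ik,\qquad
m_{ij}=-t_i\alpha_{ij},\qquad \varsigma_{ij}=\operatorname{sgn}(j-i).
\end{gather*}
We write $i\sim j$ if $\alpha_{ij}<0$. In this case
$-\alpha_{ij}/k=m_{ij}/k_i=1/\min(k_i,k_j)$. For rational $c$ we put
\begin{gather*}
q^c=\ee^{\ii\pi c/k},\qquad q_i=q^{1/t_i},\qquad
\langle x,y\rangle_c=q^{c/2}x-q^{-c/2}y .
\end{gather*}
When a colour $i$ is singled out, we abbreviate
\begin{gather*}
N=k_i,\qquad [a]=2\sin\frac{\pi a}{N},\qquad [a]!=[1][2]\cdots[a],\qquad
\gamma_a=\sqrt{[a]!\,[a-1]!}.
\end{gather*}
We have $[N-1]!=N$, and hence $\gamma_a\gamma_{N-a}=N$.

\subsection{The $S$-matrix}

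The particles are the pairs $A=(a,i)$ with $1\leq a\leq k_i-1$. The antiparticle
of $A$ is $\bar A=(k_i-a,i)$. To a particle $A$ of rapidity $\theta$, with
$x=\ee^\theta$, we attach its \emph{string} of constituents
\begin{gather*}
\theta^{(p)}=\theta+\frac{\ii\pi(a+1-2p)}{k_i},\qquad
x^{(p)}=q_i^{a+1-2p}x,\qquad 1\leq p\leq a .
\end{gather*}
For $i\sim j$ choose $\eta_{ij}=\eta_{ji}^{-1}$ with
$\eta_{ij}^{\min(k_i,k_j)}=-1$, and put $\eta_{ij}=1$ otherwise. The amplitude
\cite{Ko,MF} for $A=(a,i)$ and $B=(b,j)$ is
\begin{gather*}
S_{AB}(\theta-\theta')=\prod_{p=1}^a\prod_{p'=1}^b
S_{ij}\big(\theta^{(p)}-\theta'^{(p')}\big),\qquad
S_{ij}(\theta)=\eta_{ij}
\frac{\sinh\frac12(\theta+\ii\pi\alpha_{ij}/k)}
{\sinh\frac12(\theta-\ii\pi\alpha_{ij}/k)} .
\end{gather*}
We omit the resonance parameters. As the Dynkin diagram is a tree, they are
restored by shifting the rapidities of each colour by a constant. The amplitudes
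satisfy $S_{AB}(\theta)S_{BA}(-\theta)=1$ and
$S_{\bar AB}(\theta+\ii\pi)S_{AB}(\theta)=1$.

Let $i=j$ and $a+b\neq N$. Put $(a',b')=(a,b)$ if $a+b<N$, and
$(a',b')=(N-a,N-b)$ otherwise. Then $S_{AB}$ has a simple pole at
$\ii\pi(a'+b')/N$, which produces the bound state $C=(a+b \bmod N,i)$.
Its residue is $\ii\Gamma_{AB}^2$, where
\begin{gather}
\Gamma_{AB}=\frac{\gamma_{a'+b'}}{\gamma_{a'}\gamma_{b'}}
=\frac{N}{\gamma_{a'}\gamma_{b'}\gamma_{N-a'-b'}} .\label{Gamma}
\end{gather}

\subsection{Two-particle functions}

Put $\kappa_{ij}=\eta_{ij}q^{-\alpha_{ij}}$, so that
$\kappa_{ij}^{k_i}=\kappa_{ij}^{k_j}=1$. Set
\begin{alignat*}{2}
&d_{ii}=-2/k_i,&\qquad& U_{ii}(z,y)=(z-y)\big(q_i^{-2}z-y\big),\\
&d_{ij}=-1-\alpha_{ij}/k,&& U_{ij}(z,y)=\prod_{p=1}^{k_i-m_{ij}}
\varsigma_{ij}\big(q_i^{-2p-m_{ij}}z-y\big),\qquad i\sim j,
\end{alignat*}
and $d_{ij}=0$, $U_{ij}=1$ otherwise. In all cases $\deg U_{ij}=-k_id_{ij}$.
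For $A=(a,i)$ and $B=(b,j)$ we define $\Pi_{AB}(x,y)=\Pi_{BA}(y,x)$ by
\begin{gather*}
\Pi_{AB}(x,y)=\begin{cases}
\displaystyle\prod_{p=|a-b|+2,\,|a-b|+4,\dots,\,a+b}
(x-q_i^py)(x-q_i^{-p}y),& i=j,\\[3ex]
\displaystyle\prod_{p=1}^{a-m_{ij}}\prod_{p'=1}^b
\big(q_i^{-m_{ij}}x^{(p)}-y^{(p')}\big),& i\sim j,\quad a/k_i\geq b/k_j .
\end{cases}
\end{gather*}
If $a/k_i=b/k_j$ we use the second line with $i<j$. For distinct non-adjacent
colours $\Pi_{AB}=1$.

\begin{Lemma}\label{lem:phi}
There are meromorphic functions
$\varphi_{ij}(\theta,\theta')=\ee^{d_{ij}(\theta+\theta')/2}\psi_{ij}(\theta-\theta')$
with the following properties.
\begin{enumerate}
\item[\rm(i)] They have finite non-zero limits when one argument tends to
$-\infty$. For $0<\operatorname{Im}\theta<2\pi$, the function
$(\cosh\theta-\cos(2\pi/k_i))\psi_{ii}(\theta)$ has no zeros or poles. Moreover,
\begin{gather}
\varphi_{ij}(\theta,\theta')=S_{ij}(\theta-\theta')\varphi_{ji}(\theta',\theta),
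\qquad
\varphi_{ij}(\theta+2\pi\ii,\theta')=\kappa_{ij}\varphi_{ji}(\theta',\theta).
\label{watson}
\end{gather}
\item[\rm(ii)] They satisfy the fusion relation
\begin{gather}
U_{ij}\big(\ee^\theta,\ee^{\theta'}\big)\prod_{p=0}^{k_i-1}
\varphi_{ij}\Big(\theta+\frac{2\pi\ii p}{k_i},\theta'\Big)=1.\label{fusion}
\end{gather}
\item[\rm(iii)] Put
$\Phi_{AB}(\theta,\theta')=\prod_{p,p'}\varphi_{ij}(\theta^{(p)},\theta'^{(p')})$
and $F^{\min}_{AB}=\Phi_{AB}(\theta,\theta')\Pi_{AB}(\ee^\theta,\ee^{\theta'})$.
For $0\leq\operatorname{Im}(\theta-\theta')\leq2\pi$, the function
$F^{\min}_{AB}$ has no zeros or poles, except for simple zeros at
$\theta-\theta'=0,2\pi\ii$ when $A=B$.
\end{enumerate}
\end{Lemma}

The proof is in Appendix~\ref{app}. Up to an exponential factor, $F^{\min}_{AB}$
is the usual minimal form factor. Its degree of homogeneity in
$(\ee^\theta,\ee^{\theta'})$ is
\begin{gather}
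K_{AB}=ab\,d_{ij}+\deg\Pi_{AB}
=k\,t_it_j\alpha_{ij}\Big(\min\Big(\frac a{k_i},\frac b{k_j}\Big)
-\frac{ab}{k_ik_j}\Big).\label{K}
\end{gather}
The matrix $(K_{AB})$ is positive definite, being a principal submatrix of a
tensor product of two positive definite matrices.

\subsection{The equations}

A \emph{sector} is given by integral weights $\mu,\mu'$ of $\g$ with
$\mu'-\mu=\sum_ic_i\alpha_i$, $c_i\in\mathbb Z$. We fix a sector and put
\begin{gather*}
\mu_i=t_i(\mu,\alpha_i),\qquad
\omega_{(a,i)}=\Big(q_i^{-2\mu_i}\prod_j\kappa_{ij}^{c_j}\Big)^a,\qquad
\rho_{(a,i)}=\frac{a(k_i-a-\mu_i)}{k_i}.
\end{gather*}
The classes $c_i\bmod k_i$ are the charges of the operator, and the $\omega_A$
are its semi-locality factors. Every choice of charges and of $k_i$-th roots of
unity $\omega_{(1,i)}$ comes from a sector.

A vector $n\in\mathbb Z_{\geq0}^r$ is \emph{admissible} if $n_i\equiv c_i \bmod
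k_i$ for all $i$. For a sequence $\bA=(A_1,\dots,A_L)$ of particles
$A_l=(a_l,i_l)$, its \emph{content} $w=(w_A)$ lists the multiplicities. We put
$n_i(w)=\sum_aa\,w_{(a,i)}$, and call $\bA$ and $w$ admissible if $n(w)$ is.

If $A$ and $B$ have the same colour, let $D_{AB}(x,y)$ be the product of the
distinct factors
\begin{gather*}
x-q_i^{\pm p}y,\qquad p=|a-b|+2,\ |a-b|+4,\ \dots,\ \min(a+b,2N-a-b).
\end{gather*}
Otherwise let $D_{AB}=1$. We write $x_l=\ee^{\theta_l}$.

\begin{Definition}
A \emph{solution} is a family of meromorphic functions
$F_{\bA}(\theta_1,\dots,\theta_L)$, indexed by the admissible sequences, which
satisfies the following conditions.
\begin{enumerate}
\item[(F1)] $F_{\dots AB\dots}(\dots,\theta,\theta',\dots)
=S_{AB}(\theta-\theta')F_{\dots BA\dots}(\dots,\theta',\theta,\dots)$.
\item[(F2)] $F_{A\bE}(\theta+2\pi\ii,\bt)=\omega_AF_{\bE A}(\bt,\theta)$.
\item[(F3)] $F_{\bA}=Q_{\bA}\prod_{l<l'}
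F^{\min}_{A_lA_{l'}}(\theta_l,\theta_{l'})/D_{A_lA_{l'}}(x_l,x_{l'})$, where
$Q_{\bA}$ is a finite linear combination of exponentials of linear forms in the
rapidities.
\item[(F4)] $\displaystyle\Res_{\epsilon=0}
F_{\bar AA\bE}(\theta+\ii\pi+\epsilon,\theta,\bt)
=\ii\Big(1-\omega_{\bar A}\prod_lS_{AE_l}(\theta-\vartheta_l)\Big)F_{\bE}(\bt)$.
\item[(F5)] $\displaystyle\Res_{\epsilon=0}
F_{AB\bE}\Big(\theta+\frac{\ii\pi b'}N+\epsilon,\theta-\frac{\ii\pi a'}N,\bt\Big)
=\ii\Gamma_{AB}F_{C\bE}(\theta,\bt)$ if $C$ is the bound state of $A$, $B$.
\end{enumerate}
Here $\bE$ is a sequence of particles with rapidities $\bt$. A solution has
\emph{spin} $J$ if a shift of all rapidities by $u$ multiplies it by $\ee^{Ju}$.
\end{Definition}

These are the standard equations \cite{KW,Sm}. Condition (F3) is the usual
ansatz, which allows a simple pole of the form factor at a double pole of the
$S$-matrix \cite{DM}. No condition is imposed on the residues at those poles.

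Let $\mathcal B$ be the set of integer arrays $\beta=(\beta_A)$ such that each
sequence
\begin{gather*}
\beta_{(0,i)}:=0,\quad \beta_{(1,i)},\quad\dots,\quad\beta_{(k_i-1,i)},\quad
\beta_{(k_i,i)}:=\mu_i
\end{gather*}
is convex. A solution has \emph{growth} $\beta$ if, for all $\bA$ and $l$,
\begin{gather}
F_{\bA}=O\big(\ee^{(\rho_{A_l}+\beta_{A_l})\theta_l}\big),\qquad
\theta_l\to-\infty,\label{growth}
\end{gather}
when the other rapidities are fixed and generic. It is \emph{tempered} if it has
growth $\beta$ for some $\beta\in\mathcal B$. Since $\mathcal B$ contains
arbitrarily negative arrays, this only means that the rate of growth is bounded
independently of the number of particles. Let $\mathcal F$ be the direct sum,
over all spins, of the spaces of tempered solutions, and let
$\mathcal F^\beta\subset\mathcal F$ be the subspace of growth $\beta$.

\subsection{Parafermion fields}

Let $L(\Lambda)$ run over the irreducible integrable highest weight modules of
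level $k$ over $\widehat\g$. Let $\widehat{\mathfrak h}_\pm$ be the span of the
modes $H(m)$, $\pm m>0$, of the Cartan subalgebra. Let $\Omega^\Lambda_\mu$ be
the space of vectors of weight $\mu$ in $L(\Lambda)$ which are killed by
$\widehat{\mathfrak h}_+$. It is graded by the parafermion dimension
$\Delta=L_0-(\mu,\mu)/2k$. The space of parafermion fields in our sector is
\begin{gather*}
\mathcal H=\bigoplus_\Lambda\big(\Omega^\Lambda_{\mu'}\big)^*\otimes
\Omega^\Lambda_\mu ,
\end{gather*}
where $*$ is the graded dual. The two factors are the two chiral halves, and
$v'\otimes v$ has spin $\Delta(v')-\Delta(v)$.

Let $e_i(x)=\sum_me_i(m)x^{-m-1}$ and $\bar e_i(x)$ be the currents of the
Chevalley generators of weights $\alpha_i$ and $-\alpha_i$. Let
$\mathcal H^\beta$ be the span of the $v'\otimes v$ such that
\begin{gather}
e_i(x)^av\in x^{\beta_{(a,i)}}L(\Lambda)[[x]]\qquad\text{for all particles }(a,i).
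\label{cftgrowth}
\end{gather}
On the cylinder, the parafermion current of charge $a\alpha_i$ acts on $v$ as
$x^{\rho_{(a,i)}}e_i(x)^a$, followed by an invertible power series in $x$.
So \eqref{cftgrowth} says that this current is $O(x^{\rho_A+\beta_A})$ on $v$,
exactly as in \eqref{growth}. The union of the $\mathcal H^\beta$ is
$\mathcal H$.

\section{Operator content}\label{sec:3}

We now give the solutions and state the classification. The propositions and
theorems of this section are proved in Section~\ref{sec:4}.

\subsection{Explicit solutions}

By a \emph{family} $f=(f_n)$ we mean Laurent polynomials $f_n$, indexed by the
admissible $n$, where $f_n$ has $n_i$ variables of colour $i$ and is symmetric in
the variables of each colour. Substituting the strings of $\bA$ for the
variables gives a Laurent polynomial $f|_{\bA}(x_1,\dots,x_L)$. Up to the
numbering of its variables it depends only on the content $w$, and we also write
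$f|_w$. Put
\begin{gather}
F^f_{\bA}=f|_{\bA}\ \prod_l\mathcal N_{A_l}\ee^{\rho_{A_l}\theta_l}
\prod_{l<l'}\Phi_{A_lA_{l'}}(\theta_l,\theta_{l'}).\label{Ff}
\end{gather}
To define the constants for colour $i$, let $R_a$, $1\leq a\leq N$, be the
product over $1\leq p<p'\leq a$ of the leading Laurent coefficients of
$\psi_{ii}$ at $2\pi\ii(p'-p)/N$. Then
\begin{gather}
\mathcal N_{(a,i)}=\ii\,\zeta^aR_a/\gamma_a,\qquad\text{where}\quad
\zeta^N=\ii Nq_i^{\mu_i(N-1)}/R_N .\label{norm}
\end{gather}

\begin{Definition}
A family $f$ is a \emph{tower} if it satisfies the following two conditions.
\begin{enumerate}
\item[(W)] Let $i\sim j$ and $m=m_{ij}$. Then $f_n$ vanishes if its variables
include $z,q_i^{-2}z,\dots,q_i^{-2m}z$ of colour $i$ and $q_i^{-m}z$ of colour
$j$.
\item[(C)] Let $z_1,\dots,z_N$ be variables of colour $i$, and let $\by$ be the
other variables. Put $z_{N+1}=z_1$ and $\epsilon_p=z_p/(q_i^2z_{p+1})-1$. Modulo
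the square of the ideal $(\epsilon_1,\dots,\epsilon_N)$,
\begin{gather*}
f(z_1,\dots,z_N,\by)\equiv f(\by)\sum_{p=1}^N\epsilon_pZ_p,\qquad
Z_p=z_p^{\mu_i}\prod_{y\in\by}U_{i,j(y)}(z_p,y),
\end{gather*}
where $j(y)$ is the colour of $y$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:1}
If $f$ is a tower, then $F^f$ is a solution.
\end{Proposition}

A \emph{layer} of colour $i$ is a pair $(i,s)$ with $1\leq s\leq k_i$. We view it
as the open interval $((s-1)/k_i,s/k_i)$. Two layers either meet, or one lies to
the left of the other. If variables $x,y$ of colours $i\leq j$ are placed in the
layers $(i,s)$ and $(j,s')$, we put
\begin{gather*}
W(x,y)=\begin{cases}
\langle x,y\rangle_{\alpha_{ii}}\langle x,y\rangle_{-\alpha_{ii}},
& i=j,\quad s=s',\\
\langle x,y\rangle_{\pm\alpha_{ii}}/(x-y),& i=j,\quad s\neq s',\\
\langle x,y\rangle_{\pm\alpha_{ij}},& i\sim j\text{ and the layers do not meet},\\
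1,&\text{otherwise}.
\end{cases}
\end{gather*}
The upper sign applies when the layer of $x$ is to the left of that of $y$.

Take an admissible content $w$, an array $\beta\in\mathcal B$, and a homogeneous
polynomial $P$ in indeterminates $\sigma_{A,m}$ of degree $m\geq1$. Set
\begin{gather*}
\nu_{i,s}=\sum_{a\geq s}w_{(a,i)},\qquad
\ell_{i,s}=\beta_{(s,i)}-\beta_{(s-1,i)},\qquad 1\leq s\leq k_i .
\end{gather*}
Thus $\nu_{i,k_i}=0$, and the $\ell_{i,s}$ are non-decreasing in $s$ with sum
$\mu_i$. For admissible $n$ write $n_i=n_i(w)+k_ih_i$, and define
$f=f^{w,\beta,P}$ by
\begin{gather}
f_n=\prod_i\lambda_i^{h_i}\sum P(\sigma)\prod_{i,s}\ \prod_{x\in(i,s)}
x^{\ell_{i,s}}\prod_{\{x,y\}}W(x,y),\label{tower}\\
\sigma_{(a,i),m}=\sum_{x\in(i,a)}\big(q_i^{2a}x\big)^m
-\sum_{x\in(i,a+1)}\big(q_i^{2a+2}x\big)^m .\notag
\end{gather}
The sum runs over all placements of the variables in layers of their colour such
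that $(i,s)$ receives $\nu_{i,s}+h_i$ variables. It is empty if some $h_i<0$. The
last product runs over unordered pairs of variables. The non-zero constants
$\lambda_i$ are given in \eqref{lambda}.

\begin{Proposition}\label{prop:2}
The family $f=f^{w,\beta,P}$ is a tower. The solution $F^f$ has a definite spin
and has growth $\beta$.
\end{Proposition}

\subsection{Classification}

For a content $w$ with variables $x_1,\dots,x_L$, write
$x^\beta=\prod_lx_l^{\beta_{A_l}}$. We say that a Laurent polynomial is
\emph{divisible} by $x^\beta$ if the quotient is a polynomial.

A \emph{label} is a pair $(w,M)$, where $w$ is admissible and $M$ is the orbit
sum of a Laurent monomial under permutations of identical particles. The set of
$\beta\in\mathcal B$ such that $x^\beta$ divides $M$ is non-empty, closed under
pointwise maxima, and bounded above by convexity. Let $\beta(w,M)$ be its
greatest element. For $\beta=\beta(w,M)$, choose $P$ which takes the value
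$M/x^\beta$ at
\begin{gather}
\sigma_{(a,i),m}=\sum_{l\colon A_l=(a,i)}\big(q_i^{a+1}x_l\big)^m .\label{sigma}
\end{gather}
This is possible because power sums generate the symmetric polynomials. We write
$F^{w,M}$ for the solution attached to $f^{w,\beta,P}$.

\begin{Theorem}\label{thm:basis}
Every solution has a unique expansion $\sum_{(w,M)}c_{w,M}F^{w,M}$ with finitely
many terms for each $w$. Only finitely many terms contribute to a given form
factor. The $F^{w,M}$ form a basis of $\mathcal F$, and those with
$\beta(w,M)\geq\beta$ form a basis of $\mathcal F^\beta$. The character of
$\mathcal F^\beta$ with respect to spin is
\begin{gather}
\sum_{w\ {\rm admissible}}
\frac{T^{\frac12\sum_{A,B}K_{AB}w_Aw_B+\sum_{A=(a,i)}(\beta_A-a\mu_i/k_i)w_A}}
{\prod_A(1-T)(1-T^2)\cdots(1-T^{w_A})}.\label{char}
\end{gather}
\end{Theorem}

\begin{Theorem}\label{thm:iso}
For every simple Lie algebra $\g$, every $k\geq2$ and every sector, there is a
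linear isomorphism $\mathcal H\to\mathcal F$ which preserves spin and maps
$\mathcal H^\beta$ onto $\mathcal F^\beta$ for all $\beta\in\mathcal B$.
\end{Theorem}

\subsection{Chiral algebra}

The case $\mu=0$, $\beta=0$ has a particularly simple form.

\begin{Corollary}
Let $\mu=0$. The solutions which stay bounded whenever one rapidity tends to
$-\infty$ have the character
$\operatorname{tr}_{\Omega^{k\Lambda_0}_{\mu'}}T^\Delta$. In particular, the
neutral local solutions with this property are counted by the character of the
parafermion vertex algebra $\Omega_0^{k\Lambda_0}$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:basis} every solution has the form $F^f$. We have
$\rho_A>0$ and $\rho_{(1,i)}<1$. By Lemma~\ref{lem:phi}(i), $F^f$ is therefore
bounded if and only if all $f_n$ are polynomials, that is, if and only if it has
growth $0$. Now let $v\neq0$ of weight $0$ satisfy \eqref{cftgrowth} with
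$\beta=0$. It is killed by all $e_i(0)$, hence by $\g$. It is also killed by
$e_i(1)$, hence by all positive modes. So $v$ is a highest weight vector of
$L(k\Lambda_0)$, and Theorem~\ref{thm:iso} applies.
\end{proof}

In this case \eqref{char} is the Kuniba--Nakanishi--Suzuki formula \cite{KNS}
for the parafermion character, which was proved in \cite{BKP,Ge}. We do not use
that formula.

\section{Proof of Theorems \ref{thm:basis} and \ref{thm:iso}}\label{sec:4}

We first prove the two propositions. We then compute the leading terms of
solutions and of parafermion fields, and find that they are the same.

\subsection{Proof of Proposition \ref{prop:1}}

\begin{Lemma}\label{lem:easy}
For any family $f$, the functions $F^f$ satisfy {\rm(F1)}, {\rm(F2)}, and
{\rm(F5)} for $a+b<N$. They satisfy \eqref{growth} if and only if every
$f|_{\bA}$ is divisible by $x^\beta$.
\end{Lemma}

\begin{proof}
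(F1) and the last assertion follow from Lemma~\ref{lem:phi}(i). By
\eqref{watson}, the factor produced in (F2) by $A=(a,i)$ is
\begin{gather*}
\ee^{2\pi\ii\rho_A}\,\kappa_{ii}^{-a^2}\prod_j\kappa_{ij}^{an_j}
=q_i^{-2a^2-2a\mu_i}\,q_i^{2a^2}\prod_j\kappa_{ij}^{ac_j}=\omega_A .
\end{gather*}

In (F5) with $a+b<N$, the strings of $A$ and $B$ join to form the string of $C$.
Hence $f|_{AB\bE}=f|_{C\bE}$ and $\Phi_{AE}\Phi_{BE}=\Phi_{CE}$ at $\epsilon=0$.
The exponential factors on the two sides agree, because
\begin{gather}
\rho_{(a,i)}\theta=\sum_p\rho_{(1,i)}\theta^{(p)}
+\sum_{p<p'}\frac{d_{ii}}2\big(\theta^{(p)}+\theta^{(p')}\big).\label{rho}
\end{gather}
The product of the functions $\psi_{ii}$ in $\Phi_{AB}$ has a simple pole with
residue $R_{a+b}/(R_aR_b)$. By \eqref{norm} the resulting constant is
$\ii\gamma_{a+b}/(\gamma_a\gamma_b)=\ii\Gamma_{AB}$.
\end{proof}

\begin{Lemma}\label{lem:two}
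Let $f$ be a tower, and let $A=(a,i)$, $B=(b,i)$ with $a+b\geq N$. Let
\begin{gather*}
\theta_1-\theta_2=\frac{\ii\pi p}N+\epsilon,\qquad
2N-a-b\leq p\leq N,\qquad c=\frac{a+b-p}2\in\mathbb Z .
\end{gather*}
Let $z_1,\dots,z_N$ be the string of $A$ followed by the constituents
$c+1,\dots,c+N-a$ of $B$, and let $\by$ be all the other constituents in $AB\bE$.
Then
\begin{gather}
f|_{AB\bE}=\epsilon\,(Z_a-Z_N)f(\by)+O\big(\epsilon^2\big).\label{two}
\end{gather}
At $\epsilon=0$ we have $Z_a=0$ if $p<a+b$, and $Z_N=0$ if $p>2N-a-b$.
\end{Lemma}

\begin{proof}
The bounds on $p$ give $c\geq0$ and $c+N-a\leq b$. To first order
$\epsilon_a=\epsilon$ and $\epsilon_N=-\epsilon$, and the other coordinates in
(C) vanish. This gives \eqref{two}. If $p<a+b$, then constituent $c$ of $B$
belongs to $\by$ and equals $z_a$ at $\epsilon=0$. If $p>2N-a-b$, then
constituent $c+N-a+1$ of $B$ belongs to $\by$ and equals $q_i^{-2}z_N$. In each
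case a factor $U_{ii}$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
We write $F=F^f$ and check the conditions not covered by Lemma~\ref{lem:easy}.

\emph{Condition {\rm(F3)}.} We must show that $\Pi_{AB}/D_{AB}$ divides
$f|_{AB\bE}$. If $i\sim j$ and $a/k_i\geq b/k_j$, substitute the string of $A$
first. By (W), the result is divisible by
$\prod_{p\leq a-m_{ij}}(q_i^{-m_{ij}}x^{(p)}-y)$ for each variable $y$ of colour
$j$. This gives the factor $\Pi_{AB}$.

If $i=j$ and $a+b<N$, then $\Pi_{AB}=D_{AB}$. If $i=j$ and $a+b\geq N$, the zeros
of $\Pi_{AB}/D_{AB}$ are at $x/y=q_i^p$ with $2N-a-b\leq p\leq a+b$ and
$p\equiv a+b \bmod 2$. They are simple at the ends of this range and double
inside it. Exchanging $A$ and $B$ replaces $p$ by $2N-p$, so we may assume
$p\leq N$. Lemma~\ref{lem:two} gives the required order of vanishing.

\emph{Condition {\rm(F4)}.} Apply Lemma~\ref{lem:two} to $\bar A,A$ with $p=N$,
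and consider the term $-\epsilon Z_Nf(\by)$. The rapidities of $z_1,\dots,z_N$
form a string of length $N$. Let $\theta_0$ be its centre. By \eqref{fusion}, the
factors $U$ in $Z_N$ cancel $\prod_l\Phi_{\bar AE_l}\Phi_{AE_l}$. The functions
$\psi_{ii}$ in $\Phi_{\bar AA}$ have leading term
$\epsilon^{-2}R_N/(R_{N-a}R_a)$. By \eqref{rho} with $a=N$, the exponential
factors give $\ee^{-\mu_i\theta_0}$. Since $z_N=q_i^{1-N}\ee^{\theta_0}$, this
term contributes
\begin{gather*}
-\mathcal N_{\bar A}\mathcal N_A\frac{R_N}{R_{N-a}R_a}\,q_i^{\mu_i(1-N)}F_{\bE}
=\frac{\zeta^NR_N}{N}\,q_i^{\mu_i(1-N)}F_{\bE}=\ii F_{\bE}
\end{gather*}
to the residue. For the other term we use
\begin{gather*}
F_{\bar AA\bE}(\theta+\ii\pi+\epsilon,\theta,\bt)
=\omega_{\bar A}\prod_lS_{AE_l}(\theta-\vartheta_l)\,
F_{A\bar A\bE}(\theta+2\pi\ii,\theta+\ii\pi+\epsilon,\bt).
\end{gather*}
This follows from (F1) and (F2), and it already holds for the coefficient of
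$f|_{\bA}$ in \eqref{Ff}. On the right the string begins with $A$, so the other
term takes the role of the term just computed, with $\epsilon$ replaced by
$-\epsilon$. Its contribution is $-\ii\omega_{\bar A}\prod_lS_{AE_l}F_{\bE}$.

\emph{Condition {\rm(F5)} for $a+b>N$.} Apply Lemma~\ref{lem:two} with
$p=2N-a-b$. Then $Z_a=0$, and $\by$ consists of the strings of $C$ and $\bE$.
By \eqref{fusion}, the factors $U$ in $Z_N$ turn $\Phi_{AE_l}\Phi_{BE_l}$ into
$\Phi_{CE_l}$. Hence the residue is $\ii\widetilde\Gamma_{AB}F_{C\bE}$, where
$\widetilde\Gamma_{AB}$ does not depend on $\bE$ or $\bt$.

To identify this factor, we change notation. Every pair of this kind has the form
$(C,\bar A)$, where $C$ is the bound state of a pair $A,B$ with $a+b<N$. Consider
$F_{\bar AAB\bE}(\theta_0,\theta_1,\theta_2,\bt)$ near
\begin{gather*}
\epsilon=\theta_0-\theta_1-\ii\pi=0,\qquad
\epsilon'=\theta_1-\theta_2-\ii\pi(a+b)/N=0 .
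\end{gather*}
The polynomial $D_{\bar AB}$ does not vanish there. By (F3), the function
$\epsilon\epsilon'F_{\bar AAB\bE}$ is holomorphic there for generic $\bt$, so the
two iterated residues agree. Put
$\Sigma=\omega_{\bar A}\prod_lS_{AE_l}(\theta_1-\vartheta_l)$. Taking (F4) first
and then the residue of $S_{AB}$ gives $\Gamma_{AB}^2\Sigma F_{B\bE}$. In the
other order, (F1), (F2) and crossing give
\begin{gather*}
\ii\Gamma_{AB}\Res_{\epsilon=0}F_{\bar AC\bE}(\theta_0,\theta_C,\bt)
=\ii\Gamma_{AB}\Sigma\Res_{\epsilon=0}F_{C\bar A\bE}(\theta_C,\theta_0-2\pi\ii,\bt)
=\Gamma_{AB}\widetilde\Gamma_{C\bar A}\Sigma F_{B\bE},
\end{gather*}
where $\theta_C=\theta_1-\ii\pi b/N$. Thus
$\widetilde\Gamma_{C\bar A}F_{B\bE}=\Gamma_{AB}F_{B\bE}$. Finally,
$\Gamma_{AB}=\Gamma_{C\bar A}$ by \eqref{Gamma}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:2}}

The definition of $W$ gives the following rule for variables of colour $i$:
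\begin{gather}
W\big(z,q_i^{-2}z\big)=0\quad\text{unless the layer of $z$ is to the left of that
of $q_i^{-2}z$.}\label{rule}
\end{gather}

\begin{Lemma}\label{lem:tel}
Place $z_p=q_i^{-2p}z$ in the layer $(i,p)$ for $1\leq p\leq N$, and place $y$ in
the layer $(j,s)$. Let $N_-$ and $N_+$ be the numbers of layers of colour $i$ to
the left and to the right of $(j,s)$. Then
\begin{gather*}
\prod_{p=1}^NW(z_p,y)=\xi_{j,s}\,U_{ij}(z,y),\qquad
\xi_{j,s}=q^{\alpha_{ij}(N_+-N_-)/2},\qquad
\prod_{s=1}^{k_j}\xi_{j,s}=1 .
\end{gather*}
\end{Lemma}

\begin{proof}
If $j=i$, then $\langle z_p,y\rangle_{\pm\alpha_{ii}}=q_i^{\mp1}(z_{p\mp1}-y)$.
The product telescopes to $q_i^{N+1-2s}(z_0-y)(z_{N+1}-y)$, as claimed.
If $j\sim i$, the layer $(j,s)$ meets exactly $m=m_{ij}$ consecutive layers of
colour $i$. For the remaining $p$,
\begin{gather*}
W(z_p,y)=\varsigma_{ij}\,q_i^{\pm m/2}\big(q_i^{-2p\mp m}z-y\big),
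\end{gather*}
with the upper sign for $p\leq N_-$ and the lower sign for $p>N_-+m$. Replacing
$p$ by $p+m$ in the second group gives the formula. The last identity holds
because the reflection of $(0,1)$ exchanges $N_+$ and $N_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
The sum \eqref{tower} is symmetric in each colour, and its only possible poles on
the torus are simple poles at $x=y$ for variables of the same colour. Hence it is
a Laurent polynomial.

\emph{Condition {\rm(W)}.} By \eqref{rule} we need only consider placements in
which the layers of $z,q_i^{-2}z,\dots,q_i^{-2m}z$ strictly increase. The layer
of $y=q_i^{-m}z$ meets only $m$ layers of colour $i$. It therefore lies to the
right of the layer of $z$, or to the left of the layer of $q_i^{-2m}z$. The term
then contains $\langle z,y\rangle_{\alpha_{ij}}=0$ or
$\langle q_i^{-2m}z,y\rangle_{-\alpha_{ij}}=0$, respectively.

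\emph{Condition {\rm(C)}.} The locus $\epsilon_1=\dots=\epsilon_N=0$ is smooth
and irreducible, so it suffices to work at a generic point of it. There each term
of \eqref{tower} is regular. Let $(i,s_p)$ be the layer of $z_p$. The term is
divisible by the product of the $\epsilon_p$ with $s_p\geq s_{p+1}$, where the
indices are cyclic. Modulo the square of the ideal, only the $N$ cyclic shifts of
the placement $s_p=p$ remain. By cyclic symmetry it suffices to show that the
terms with $s_p=p$ add up to $\epsilon_NZ_Nf(\by)$.

For this placement the $z_p$ cancel in every $\sigma_{A,m}$. To leading order,
$W(z_p,z_{p'})$ equals $[p'-p+1]/[p'-p]$ for $0<p'-p<N-1$, and
$W(z_1,z_N)=\epsilon_N/(\ii[1])$. Hence, to leading order,
\begin{gather*}
\prod_{p<p'}W(z_p,z_{p'})=\frac{N\epsilon_N}{\ii[1]^N},\qquad
\prod_pz_p^{\ell_{i,p}}=z_N^{\mu_i}\,q_i^{2\sum_{a<N}\beta_{(a,i)}} .
\end{gather*}
The variables $\by$ run over the placements for $f(\by)$, in which $h_i$ is
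lowered by one. By Lemma~\ref{lem:tel}, their factors with the $z_p$ give
$\prod_yU_{i,j(y)}(z_N,y)$ times $\prod_{j,s}\xi_{j,s}^{\nu_{j,s}}$, whatever the
value of $h$. Thus (C) holds with
\begin{gather}
\lambda_i^{-1}=\frac N{\ii[1]^N}\,q_i^{2\sum_{a<N}\beta_{(a,i)}}
\prod_{j,s}\xi_{j,s}^{\nu_{j,s}} .\label{lambda}
\end{gather}

\emph{Spin and growth.} All terms of $f_n$ have the same degree. Raising $h_i$ by
one raises this degree by $\mu_i+\sum_y\deg U_{i,j(y)}$. By \eqref{rho} and
$\deg U_{ij}=-k_id_{ij}$, it lowers the degree of the other factors in \eqref{Ff}
by the same amount. So $F^f$ has a definite spin. In a non-zero term of
$f|_{\bA}$, a string of type $(a,i)$ occupies $a$ distinct layers, by
\eqref{rule}. Its variable $x_l$ therefore comes with a power at least
$\ell_{i,1}+\dots+\ell_{i,a}=\beta_{(a,i)}$, and the other factors are regular at
$x_l=0$. Lemma~\ref{lem:easy} gives growth $\beta$.
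\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}

A content $w$ is the same as a list of partitions, one for each colour $i$, with
parts smaller than $k_i$. We order the admissible contents totally. First we
compare $|n(w)|=\sum_in_i(w)$, and then $n(w)$ lexicographically. For equal
$n(w)$, the content with the lexicographically \emph{larger} list of partitions
comes first. Each content has finitely many predecessors.

For a non-zero family $f$, its \emph{leading content} is the first $w$ with
$f|_w\neq0$. Its \emph{leading term} is
\begin{gather*}
G=f|_w\Big/\prod_{l<l'}\Pi_{A_lA_{l'}}(x_l,x_{l'}).
\end{gather*}
It is symmetric under permutations of identical particles.

\begin{Lemma}\label{lem:lead}
Every solution $F$ equals $F^f$ for a unique family $f$. If $F\neq0$, the leading
term $G$ is a Laurent polynomial. If $F$ has growth $\beta$, then $x^\beta$
divides $G$. If $F$ has spin $J$, then $G$ is homogeneous and
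\begin{gather}
J=\frac12\sum_{A,B}K_{AB}w_Aw_B-\sum_{A=(a,i)}\frac{a\mu_i}{k_i}w_A+\deg G.
\label{spin}
\end{gather}
\end{Lemma}

\begin{proof}
Define $f_n$ by \eqref{Ff} for the sequences with all $a_l=1$. Since $D_{AB}$
divides $\Pi_{AB}$, condition (F3) shows that $f_n$ is a finite sum of
exponentials. By (F1) it is symmetric, and by (F2) it is $2\pi\ii$-periodic in
each rapidity. So it is a Laurent polynomial. Both $F$ and $F^f$ satisfy (F1), and
(F5) for $a+b<N$. These equations determine all form factors from those with
$a_l=1$. Hence $F=F^f$.

By (F3), $G$ has at most simple poles, at the zeros of the $D_{AB}$. Consider such
a zero $x_l/x_{l'}=q_i^p$, for particles $(a,i)$ and $(b,i)$. Exchanging the two
if necessary, we may assume $|a-b|+2\leq p\leq\min(a+b,2N-a-b)$.

Suppose $p<2N-a-b$. The constituents of the two strings can be regrouped into
their union and their intersection. These are strings of lengths $(a+b\pm p)/2$,
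and $\max(a,b)<(a+b+p)/2<N$. So $f|_w$ is here a specialization of $f|_{w'}$ for
an earlier content $w'$, and it vanishes. The zero of $\Pi_{AB}$ at this point is
simple. Hence $G$ has no pole.

Suppose $p=2N-a-b$. By (F4) or (F5), the residue of $F$ is a multiple of a form
factor with smaller $|n|$, which is zero. By Lemma~\ref{lem:phi}(iii), $G$ again
has no pole.

The assertion on growth follows from Lemma~\ref{lem:easy}, since $\Pi_{AB}(x,y)$
is divisible by neither $x$ nor $y$. Formula \eqref{spin} follows from \eqref{K}
and $\rho_A=\frac12K_{AA}-a\mu_i/k_i$.
\end{proof}

\begin{Lemma}\label{lem:tri}
The solution $F^{w,M}$ has leading content $w$, and its leading term is a
non-zero constant multiple of $M$.
\end{Lemma}

\begin{proof}
Let $f=f^{w,\beta,P}$, and let $w'$ precede $w$. If $n(w')\neq n(w)$, then some
$h_i$ is negative and $f|_{w'}=0$. Suppose $n(w')=n(w)$. Let
$a_1\geq a_2\geq\cdots$ and $a'_1\geq a'_2\geq\cdots$ be the partitions of colour
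$i$ in $w$ and $w'$. In a non-zero term of $f|_{w'}$ each string occupies distinct
layers. Hence
\begin{gather*}
a'_1+\dots+a'_l\leq\sum_s\min(l,\nu_{i,s})=a_1+\dots+a_l
\end{gather*}
for all $i$ and $l$. This is impossible because $w'$ precedes $w$. So
$f|_{w'}=0$.

In $f|_w$, the layer $(i,1)$ must contain one constituent of every string of
colour $i$. The layer $(i,2)$ must then contain one constituent of every string
of length at least $2$, and so on. By \eqref{rule} exactly one term survives, in
which constituent $p$ of each string lies in the $p$-th layer. For this term the
$\sigma_{A,m}$ take the values \eqref{sigma}, and the monomial is $x^\beta$. The
factors $W$ inside a string are non-zero constants, since $a<N$. The factors
between two strings $A,B$ give a non-zero homogeneous function. Its degree is
$2\min(a,b)$ if $i=j$, and $ab-m_{ij}b$ if $i\sim j$ and $a/k_i\geq b/k_j$. In all
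cases this is $\deg\Pi_{AB}$.

Thus $G=P(\sigma)x^\beta G_0$, where $G_0\neq0$ has degree zero and does not
depend on $P$. Lemma~\ref{lem:lead}, applied with $P=1$, shows that $G_0$ is a
polynomial. So it is a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $F\neq0$ be a solution with leading content $w$. By Lemma~\ref{lem:lead} its
leading term is a finite combination of orbit sums $M$. By Lemma~\ref{lem:tri}
there is a unique combination of the corresponding $F^{w,M}$ whose subtraction
removes the form factor of content $w$. Repeating this along the order gives the
expansion and its uniqueness. A given form factor receives contributions only
from its own content and the preceding ones.

Suppose that $F$ has spin $J$ and growth $\beta$. Then every $M$ used in the first
step satisfies \eqref{spin} and is divisible by $x^\beta$, which means
$\beta(w,M)\geq\beta$. By Proposition~\ref{prop:2} these $F^{w,M}$ have spin $J$
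and growth $\beta$. So the same holds at every step. As $(K_{AB})$ is positive
definite, there are only finitely many such labels for each $J$. This proves the
assertions on bases. Counting the labels by \eqref{spin} gives \eqref{char}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}

In this subsection we replace every $q_i$ by $1$ in the definitions of strings,
$f|_w$, $\Pi_{AB}$ and leading terms, and in \eqref{sigma}. A string now consists
of equal variables, and $\Pi_{AB}=\pm(x-y)^{\deg\Pi_{AB}}$.

We recall the vertex operator formula of \cite{LP}, applied to the subalgebra
$\widehat{\mathfrak{sl}}_2$ of the root $\alpha_i$, which acts at level $k_i$
(see also \cite{BKP}). Put
$\mathcal E_i^\pm(x)=\exp\big({-}\sum_{\pm m>0}\alpha_i^\vee(m)x^{-m}/m\big)$.
On every $L(\Lambda)$, up to non-zero constants independent of $\Lambda$,
\begin{gather}
e_i(x)^{k_i}=\mathcal E_i^-(x)\mathcal E_i^+(x)\,\tau_i\,x^{\alpha_i^\vee},\qquad
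e_i(x)^{k_i-1}=\mathcal E_i^-(x)\,\bar e_i(x)\,\mathcal E_i^+(x)\,\tau_i\,
x^{\alpha_i^\vee+2}.\label{LP}
\end{gather}
Here $\tau_i$ is the translation operator of the affine Weyl group. It is
invertible, commutes with $\widehat{\mathfrak h}_\pm$, shifts weights by
$k_i\alpha_i$ and preserves $\Delta$. It satisfies
$\tau_ie_j(x)\tau_i^{-1}=\pm x^{m_{ij}}e_j(x)$ and $\tau_i\tau_j=\pm\tau_j\tau_i$,
with signs independent of $\Lambda$.

We extend $v'\in(\Omega^\Lambda_{\mu'})^*$ to $L(\Lambda)$ by zero on
$\widehat{\mathfrak h}_-L(\Lambda)$ and on the other weight spaces. For admissible
$n$ put $\tau_n=\prod_i\tau_i^{(c_i-n_i)/k_i}$, in a fixed order. For
$X=v'\otimes v$ define
\begin{gather}
f^X_n=v'\Big(\tau_n\prod_le_{i_l}(x_l)\,v\Big)
\prod_{i_l\sim i_{l'},\ i_l<i_{l'}}(x_l-x_{l'}),\label{fX}
\end{gather}
with $n_i$ currents of colour $i$, and extend linearly to $X\in\mathcal H$.
Currents of equal or non-adjacent colours commute, and
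$(x-y)[e_i(x),e_j(y)]=0$. So \eqref{fX} does not depend on the order of the
currents, and the power of each variable in it is bounded below. For homogeneous
$v$ and $v'$ it is also homogeneous. Hence $f^X$ is a family.

\begin{Lemma}\label{lem:inj}
If $f^X=0$, then $X=0$.
\end{Lemma}

\begin{proof}
Write $X=\sum_lv'_l\otimes v_l$ with $v_l\in L(\Lambda_l)$, where the $v_l$
belonging to the same $\Lambda$ are linearly independent. Put
$v=(v_l)\in\bigoplus_lL(\Lambda_l)$ and $v'=\bigoplus_lv'_l$. Let $V$ be the span
of the vectors obtained from $v$ by applying first modes of the $e_i(x)$, then
operators $\tau_i^{\pm1}$, and then elements of $\widehat{\mathfrak h}_-$. The
hypothesis says that $v'$ vanishes on $V$.

The space $V$ is stable under all Cartan modes, the $\tau_i^{\pm1}$, and the
modes of the $e_i(x)$. On any vector, a mode of $e_i(x)^{k_i-1}$ acts as a finite
sum of products of modes of $e_i(x)$. By \eqref{LP}, $V$ is therefore stable under
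the modes of $\bar e_i(x)$. So it is a $\widehat\g$-submodule. The modules
$L(\Lambda)$ are irreducible, pairwise non-isomorphic, and have only scalar
endomorphisms. By the density theorem, $v$ generates $\bigoplus_lL(\Lambda_l)$.
Hence $v'=0$.
\end{proof}

\begin{Lemma}\label{lem:lead1}
For $X\neq0$, the leading term $G$ of $f^X$ is a Laurent polynomial. If
$X\in\mathcal H^\beta$, then $x^\beta$ divides $G$. If $X$ has spin $J$, then $G$
is homogeneous and \eqref{spin} holds.
\end{Lemma}

\begin{proof}
Let $w$ be the leading content, $n=n(w)$ and $f=f^X$. All $f_{n'}$ with
$|n'|<|n|$ vanish. If $k_i$ variables of colour $i$ coincide, put their currents
on the left and use the first formula in \eqref{LP}. The factor $\mathcal E_i^-$
acts trivially under $v'$, and moving $\mathcal E_i^+$ to $v$ produces only scalar
factors. The result is a multiple of some $f_{n'}$ with $|n'|<|n|$. So $f_n$
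vanishes there.

Let $a_1\geq a_2\geq\cdots$ be the partition of colour $i$ in $w$. In $f_n$,
substitute all strings of the other colours and the first $l-1$ strings of colour
$i$. The result vanishes when $a_l+1$ of the remaining variables coincide. Indeed,
either $a_l+1=k_i$, or we obtain $f|_{w'}$ for an earlier content $w'$. A
symmetric function which vanishes on the diagonal has vanishing first derivatives
there. So after the substitution of the $l$-th string, the function is divisible
by $(x_l-y)^2$ for each remaining variable $y$. Hence $f|_w$ is divisible by
$(x_l-x_{l'})^{2a_{l'}}$ for $l<l'$, which is the required factor $\Pi$.

Let $i\sim j$. By the Serre relation $(\operatorname{ad}e_i)^{m_{ij}+1}e_j=0$,
the modes $e_j(m)$ with $m\geq m_{ij}$ kill the vector $e_i(-1)^a\mathbf 1$ of the
affine vertex algebra. So $e_i(x)^ae_j(y)$ has a pole of order at most $m_{ij}$ at
$x=y$. After the substitution of a string $(a,i)$ with $a\geq m_{ij}$, the
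function $f_n$ is therefore divisible by $(x-y)^{a-m_{ij}}$ for each $y$ of
colour $j$. This gives the other factors $\Pi$.

Divisibility by $x^\beta$ follows from \eqref{cftgrowth} by moving each string in
turn to the right. Finally, put $\alpha=\sum_in_i\alpha_i$. The matrix element in
\eqref{fX} has degree $J+(2\mu+\alpha,\alpha)/2k-|n|$. Hence
\begin{gather*}
\deg f_n=J-\sum_l\rho_{(1,i_l)}-\sum_{l<l'}d_{i_li_{l'}} .
\end{gather*}
By \eqref{Ff} this is also the degree of $f_n$ for a solution of spin $J$. So
\eqref{spin} holds.
\end{proof}

\begin{Lemma}\label{lem:tri1}
For every label $(w,M)$ there is $X^{w,M}\in\mathcal H^{\beta(w,M)}$, of definite
spin, whose family has leading content $w$ and leading term $M$.
\end{Lemma}

\begin{proof}
Form a graph whose vertices are the layers, joining $(i,s)$ and $(j,s')$ when
$i\sim j$ and the layers meet. It consists of $k$ copies of the Dynkin diagram of
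a simply-laced algebra $\g'$. We have $\g'=\g$ if $\g$ is simply-laced, and
$\g'=D_{r+1},A_{2r-1},E_6,D_4$ for $\g=B_r,C_r,F_4,G_2$. Let $\mathsf a_{i,s}$ and
$e_{i,s}$ be the simple roots and Chevalley generators of $(\g')^{\oplus k}$. The
diagonal embedding of $\g\subset\g'$ is given by $e_i=\sum_se_{i,s}$ and
$\alpha_i^\vee=\sum_s\mathsf a_{i,s}$.

Let $V$ be the Frenkel--Kac module \cite{FK} of the weight lattice of
$(\g')^{\oplus k}$. It is an integrable $\widehat\g$-module of level $k$, and a
direct sum of modules $L(\Lambda)$ by \cite[Theorem~10.7]{Kac}. On $V$ we have
$e_{i,s}(x)^2=0$. Hence
\begin{gather}
e_i(x)^a=a!\sum_{s_1<\dots<s_a}e_{i,s_1}(x)\cdots e_{i,s_a}(x).\label{power}
\end{gather}
By \eqref{LP} and \eqref{power}, $\tau_i$ shifts the lattice by
$\sum_s\mathsf a_{i,s}$.

Take $\beta=\beta(w,M)$, and define $\nu_{i,s}$, $\ell_{i,s}$ and $P$ as in
Section~\ref{sec:3}. Let $v=\ee^{\mathsf b}$, where
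$(\mathsf b,\mathsf a_{i,s})=\ell_{i,s}$. This vector has weight $\mu$ and is
killed by $\widehat{\mathfrak h}_+$. It satisfies \eqref{cftgrowth} by
\eqref{power}. For $u\in V$ let $v'(u)$ be the coefficient of
$\ee^{\mathsf b+\sum\nu_{i,s}\mathsf a_{i,s}}$ in
\begin{gather*}
P(\widehat\sigma)\,\tau_{n(w)}^{-1}u,\qquad
\widehat\sigma_{(a,i),m}=\mathsf a_{i,a}(m)-\mathsf a_{i,a+1}(m).
\end{gather*}
The operators $\widehat\sigma$ commute with $\widehat{\mathfrak h}_-$, because
$(\mathsf a_{i,s},\alpha_j^\vee)$ does not depend on $s$. So $v'$ vanishes on
$\widehat{\mathfrak h}_-V$. It is supported in weight $\mu'$ and in one degree.
Decomposing $V$ into graded irreducible summands, we obtain from $(v',v)$ an
element $X\in\mathcal H^\beta$ of definite spin. Its family is \eqref{fX} computed
in $V$.

By the lattice grading, a term of $f^X_n$ contains exactly $\nu_{i,s}+h_i$
currents $e_{i,s}$, where $n_i=n_i(w)+k_ih_i$. By \eqref{power} each string
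occupies distinct layers. The argument of Lemma~\ref{lem:tri} now shows that
$f^X|_{w'}=0$ for all $w'$ preceding $w$. It also shows that $f^X|_w$ has one
term, in which each string of length $a$ occupies the first $a$ layers. This term
is a matrix element of lattice vertex operators. Up to a non-zero constant it is
$P(\sigma)x^\beta\prod_{l<l'}(x_l-x_{l'})^{\deg\Pi_{A_lA_{l'}}}$, with $\sigma$ as
in \eqref{sigma}. Rescaling $X$ gives $X^{w,M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We repeat the proof of Theorem~\ref{thm:basis}, with Lemmas~\ref{lem:lead1}
and~\ref{lem:tri1} in place of Lemmas~\ref{lem:lead} and~\ref{lem:tri}. For
$X\in\mathcal H^\beta$ of definite spin, it expresses $f^X$ as a unique finite
combination of the families of the $X^{w,M}$ with $\beta(w,M)\geq\beta$. By
Lemma~\ref{lem:inj}, these $X^{w,M}$ form a basis of $\mathcal H^\beta$. Hence all
the $X^{w,M}$ form a basis of $\mathcal H$. The spins of $X^{w,M}$ and $F^{w,M}$
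are both given by \eqref{spin} with $G=M$. The map $X^{w,M}\mapsto F^{w,M}$ is the
required isomorphism.
\end{proof}

\section{Conclusion and discussion}\label{sec:5}

We have found all solutions of the form factor equations of the HSG models and
matched the tempered ones with the parafermion fields. Both sides are described by
families of symmetric Laurent polynomials, at $q=\ee^{\ii\pi/k}$ and at $q=1$. On
both sides a string of length $k_i$ can be removed. This gives the residue
equations in the massive theory and the relation \eqref{LP} in the conformal
theory. Lemma~\ref{lem:lead} shows that the double poles of the $S$-matrix need no
further equation. For non-simply-laced $\g$, Theorem~\ref{thm:iso} supports the
proposal of \cite{Ko} that these $S$-matrices describe perturbed parafermions.

The isomorphism is one of graded and filtered vector spaces, and it depends on the
choice of the two bases. We do not prove that it sends a conformal field to the
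operator having that field as its short-distance limit. Such a statement would
require control of the series for the correlation functions, whose convergence we
have not studied. Our filtration measures growth in one rapidity at a time. It
would be interesting to recover the left and right conformal dimensions separately
from the growth under shifts of arbitrary subsets of rapidities, in the spirit of
the results of \cite{DN} for the Lee--Yang model.

\appendix

\section{Two-particle functions}\label{app}

Here we prove Lemma~\ref{lem:phi}.

\subsection{Definition and property (i)}

For $0<u\leq\pi$ we use the standard function \cite{KW}
\begin{gather*}
g_u(\theta)=\exp\int_0^\infty
\frac{\sinh((\pi-u)t)\,\big(1-\cos t(\theta-\ii\pi)\big)}{t\sinh^2\pi t}\,{\rm d}t .
\end{gather*}
It has no zeros or poles for $-u<\operatorname{Im}\theta<2\pi+u$, and it extends
meromorphically by
\begin{gather}
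g_u(2\pi\ii-\theta)=g_u(\theta)
=-\frac{\sinh\frac12(\theta+\ii u)}{\sinh\frac12(\theta-\ii u)}\,g_u(-\theta).
\label{gu}
\end{gather}
As $\operatorname{Re}\theta\to\pm\infty$ in a horizontal strip, it is asymptotic
to a non-zero constant times $\ee^{\pm(1-u/\pi)\theta/2}$. Up to constants, we
define
\begin{alignat*}{2}
&\psi_{ii}(\theta)\propto\frac{\sinh(\theta/2)\,g_u(\theta)}{\cosh\theta-\cos u},
&\qquad& u=\frac{2\pi}{k_i},\\
&\psi_{ij}(\theta)\propto\frac1{g_u(\theta)},&& u=\frac{\pi}{\min(k_i,k_j)},
\qquad i\sim j,
\end{alignat*}
and $\psi_{ij}=1$ otherwise. The constants are fixed by
$\varphi_{ij}(\theta,\theta')\to\chi_{ij}\ee^{d_{ij}\theta'}$ as
$\theta\to-\infty$. We take $\chi_{ii}=1$, and for $i\sim j$ we require
\begin{gather}
\chi_{ij}=-\eta_{ij}\chi_{ji},\qquad
\chi_{ij}^{k_i}=\varsigma_{ji}^{\,k_i-m_{ij}} .\label{chi}
\end{gather}
These conditions are compatible. Let $k_i\leq k_j$, so that $m_{ij}=1$, and choose
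$\chi_{ij}$ satisfying the second one. Since $\eta_{ij}^{k_i}=-1$, the first one
gives $\chi_{ji}^{k_i}=\varsigma_{ij}^{\,k_i-1}$. Raising this to the power
$m_{ji}=k_j/k_i$ gives the second condition for $(j,i)$. Property (i) now follows
from \eqref{gu} and the asymptotics of $g_u$.

\subsection{Property (ii)}

Put $z=\ee^\theta$ and $y=\ee^{\theta'}$. Under $\theta\to\theta+2\pi\ii/k_i$,
the product of the $\varphi_{ij}$ in \eqref{fusion} is multiplied by
\begin{gather*}
\frac{\kappa_{ij}}{S_{ij}(\theta-\theta')}
=\frac{q^{-\alpha_{ij}}z-y}{q^{\alpha_{ij}}z-y}
=\frac{U_{ij}(z,y)}{U_{ij}(q_i^2z,y)} .
\end{gather*}
So the left side of \eqref{fusion} is periodic. In the strip
$0\leq\operatorname{Im}(\theta-\theta')<2\pi/k_i$, a pole could occur only for
$i=j$ and $\theta=\theta'$. There the poles have total order two, and they are
cancelled by the zeros of $\psi_{ii}$ and $U_{ii}$. The left side is bounded at
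both ends of the strip, since $\deg U_{ij}=-k_id_{ij}$. Hence it is constant. Its
limit as $\theta\to-\infty$ is $1$, by $\chi_{ii}=1$ and \eqref{chi}.

\subsection{Property (iii)}

Let $0\leq\operatorname{Im}(\theta-\theta')\leq2\pi$, and put
$\delta_{pp'}=\theta^{(p)}-\theta'^{(p')}$. With $u$ as above, all $\delta_{pp'}$
lie in the strip $-2\pi+u<\operatorname{Im}\delta<4\pi-u$. We read off the zeros
and poles of $\psi_{ij}$ in this strip from \eqref{gu}.

Let $i=j$ and $a\geq b$. We record a zero at $\ii\pi p/N$ by $Y^p$ and a pole by
$-Y^p$. The divisor of $\psi_{ii}$ in the strip is $(1-Y^2)+Y^{2N}(1-Y^{-2})$. Put
$\{a\}=Y^{1-a}+Y^{3-a}+\dots+Y^{a-1}$. The first part contributes
\begin{gather*}
\{a\}\{b\}\big(1-Y^2\big)=\{b\}\big(Y^{1-a}-Y^{a+1}\big)
\end{gather*}
to the divisor of $\Phi_{AB}$. In the range $0\leq p\leq2N$ this gives simple
poles at $p=a-b+2,a-b+4,\dots,a+b$, and a zero at $p=0$ if $a=b$. The second part
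gives the mirror image under $p\to2N-p$. The poles are exactly the zeros of
$\Pi_{AB}$.

Let $i\sim j$, $a/k_i\geq b/k_j$ and $m=m_{ij}$, so that $u=\pi m/k_i$. In the
strip, $\psi_{ij}$ has no zeros and has simple poles at $-\ii u$ and
$2\pi\ii+\ii u$. The factor $(p,p')$ of $\Pi_{AB}$, where $p\leq a-m$, vanishes
exactly when $\delta_{p+m,p'}=-\ii u$ or $\delta_{pp'}=2\pi\ii+\ii u$. So each
zero of $\Pi_{AB}$ cancels a pole of $\Phi_{AB}$. The only poles which could
remain are $\delta_{pp'}=-\ii u$ with $p\leq m$, and
$\delta_{pp'}=2\pi\ii+\ii u$ with $p>a-m$. For $p\leq m$ we have
\begin{gather*}
\operatorname{Im}\delta_{pp'}\geq\frac{\pi(a+1-2m)}{k_i}-\frac{\pi(b-1)}{k_j}
\geq\frac\pi{k_i}+\frac\pi{k_j}-2u>-u .
\end{gather*}
In the same way $\operatorname{Im}\delta_{pp'}<2\pi+u$ for $p>a-m$. Hence no pole
remains.

\end{document}
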